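\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{Optimal Simulation of Strongly Entangled Qubits\\ with Two Nonlocal Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a protocol that uses shared randomness, two Popescu--Rohrlich (PR) boxes and no communication, and reproduces \emph{exactly} the statistics of all two-outcome measurements on the state $\cos\theta\ket{00}+\sin\theta\ket{11}$, whenever $0<\cos2\theta\le 1/6$. One box is not enough, so the protocol is optimal. The best previous protocol, due to Tang, Wang and Bai (2026), is stated with a budget of between $100$ and $196$ boxes for these states. As far as we know, the optimal number of boxes had not been determined for any partially entangled pure state. The result answers the two-box question of Brunner, Gisin and Scarani (2005) for an interval of states; for $\cos2\theta>1/6$ that question remains open.

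As in earlier protocols, one party selects a vector from a shared random list. We show that a list of three vectors is enough, if the three are drawn jointly with probability proportional to their squared determinant and nearly coplanar triples are discarded.
\end{abstract}

\section{Introduction}\label{sec:intro}

Up to local changes of basis, a pure state of two qubits has the form
\[
\ket{\psi_\theta}=\cos\theta\ket{00}+\sin\theta\ket{11},\qquad 0\le\theta\le\pi/4 .
\]
It is a product state for $\theta=0$, maximally entangled for $\theta=\pi/4$, and \emph{partially entangled} otherwise. Throughout, we write
\[
c=\cos2\theta,\qquad s=\sin2\theta,\qquad T=\diag(s,s,1).
\]
Let $S$ be the unit sphere of $\R^3$ and $\sigma$ the uniform probability measure on it. Suppose Alice and Bob measure their qubits along directions $x,y\in S$. After reversing Alice's second coordinate axis, their outcomes $a,b\in\{\pm1\}$ have the distribution
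\begin{equation}\label{eq:born}
P(a,b\mid x,y)=\tfrac14\bigl(1+a\,cx_3+b\,cy_3+ab\;Tx\cdot y\bigr).
\end{equation}
In the simulation problem both parties know $\theta$, only Alice knows $x$, and only Bob knows $y$. They must produce outputs with the distribution \eqref{eq:born}, with no error, for every $x$ and $y$.

For $\theta>0$ shared randomness alone does not suffice~\cite{Bell,Gisin91}, and one asks how much must be added to it. The first resource studied was communication. Toner and Bacon~\cite{TB} showed that one bit simulates the maximally entangled state and that two bits simulate every $\ket{\psi_\theta}$. Renner and Quintino~\cite{RQ} reduced the two bits to a three-valued message, and to one bit for weakly entangled states.

\subsection{Simulation without communication}

Entanglement cannot be used to send messages, so it is natural to simulate it with a resource that cannot send messages either. The standard such resource is the \emph{PR box}~\cite{PR}. Alice and Bob feed it bits $\alpha$ and $\beta$, and receive bits $A$ and $B$, each of them uniform, with $A\oplus B=\alpha\beta$. Let $N(\theta)$ be the least number of PR boxes that, together with shared and private randomness, simulate \eqref{eq:born} for all $x,y$. Boxes are counted in the worst case and may be used adaptively.

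Clearly $N(0)=0$, and Cerf, Gisin, Massar and Popescu~\cite{CGMP} proved $N(\pi/4)=1$. Brunner, Gisin and Scarani~\cite{BGS} then found that less entanglement can cost more: $N(\theta)\ge2$ for $0<\theta\lesssim\pi/7.8$, where the endpoint is numerical. They left two questions open. Does one box also fail between this range and $\pi/4$? Is there a simulation of partially entangled states with two boxes?

For a long time no finite upper bound was known. Brunner, Gisin, Popescu and Scarani~\cite{BGPS} gave a protocol with four PR boxes and one further box that compares two real numbers. Recently Tang, Wang and Bai~\cite{TWB} showed that PR boxes alone are enough:
\[
N(\theta)\le 4\bigl\lceil\sqrt2\,\pi\cot^2\theta\bigr\rceil^2 .
\]
This bound is at least $100$ for every partially entangled state.

\subsection{Our contribution}

\begin{theorem}[Main result]\label{thm:main}
If $0<\cos2\theta\le1/6$, then $N(\theta)=2$. In particular, for these states the protocol \textup{\textsc{TwoBox}} (Algorithm~\ref{alg:main}) has output distribution exactly \eqref{eq:born} for all $x,y\in S$. It uses its two boxes in parallel.
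\end{theorem}

The theorem covers all partially entangled states whose Schmidt weights lie in $[5/12,7/12]$. It applies to arbitrary two-outcome measurements, since on a qubit each of these is a projective measurement followed by local random processing. We do not determine $N(\theta)$ for $1/6<c<1$.

We start from a known splitting of \eqref{eq:born} into a part that needs only shared randomness and a part with unbiased outputs. Write $z_+=\max(z,0)$, and for $x\in S$ let
\begin{equation}\label{eq:f}
f_x(\lambda)=\frac{2}{1-c}\,\bigl(|Tx\cdot\lambda|-c|\lambda_3|\bigr)_+ ,\qquad \lambda\in S .
\end{equation}

\begin{lemma}[Renner and Quintino~\cite{RQ}; in this form, \cite{TWB}]\label{lem:split}
Let $0<c<1$. Each $f_x$ is a probability density with respect to $\sigma$, and $P=cP_L+(1-c)P_N$, where $P_L$ can be simulated with shared and private randomness alone, and
\[
P_N(a,b\mid x,y)=\frac14\Bigl(1+ab\int_S\sgn(Tx\cdot\lambda)\,\sgn(y\cdot\lambda)\,f_x(\lambda)\,d\sigma(\lambda)\Bigr).
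\]
\end{lemma}

To simulate $P_N$, the parties need a vector $\lambda$ whose density depends on Alice's input. Degorre, Laplante and Roland~\cite{DLR} treated the case $c=0$ by letting Alice select one of two shared vectors, and Tang, Wang and Bai~\cite{TWB} extended this method to longer lists. PR boxes then make the product of the outputs depend on the selected vector, although Bob never learns which one it is. A list of $m$ vectors can be handled in this way with $m-1$ boxes. Our main lemma provides a list of length three.

\begin{lemma}\label{lem:main}
Let $0<c\le1/6$. There is a random triple $(\lambda^1,\lambda^2,\lambda^3)$ of unit vectors, whose law depends only on $c$, with the following property. For every $x\in S$ there is a randomized rule that looks at the triple and selects $I\in\{1,2,3\}$ so that $\lambda^I$ has density exactly $f_x$.
\end{lemma}

This gives the following protocol, in which $\sgn 0=1$.

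\begin{algorithm}[ht]
With a shared coin of probability $c$, simulate $P_L$ and stop\;
Draw the shared triple $(\lambda^1,\lambda^2,\lambda^3)$ of Lemma~\ref{lem:main}\;
Alice selects $I$ by the rule for $x$, and Bob computes $d_i=\one[y\cdot\lambda^i<0]$ for $i=1,2,3$\;
For $j=1,2$, Alice feeds $\one[I=j]$ to box $j$ and Bob feeds it $d_j\oplus d_3$; they receive $A_j$ and $B_j$\;
Alice outputs $a=(-1)^{A_1\oplus A_2}\sgn(Tx\cdot\lambda^I)$, and Bob outputs $b=(-1)^{B_1\oplus B_2\oplus d_3}$\;
\caption{\textsc{TwoBox}}\label{alg:main}
\end{algorithm}

The lower bound of~\cite{BGS} does not reach the states in Theorem~\ref{thm:main}. We therefore include a proof of the following lemma, which makes no restriction on $\theta$.

\begin{lemma}\label{lem:one}
$N(\theta)\ge2$ for every $0<\theta<\pi/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the protocol passes its first line. Then
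\[
A_1\oplus A_2\oplus B_1\oplus B_2\oplus d_3
=\one[I=1](d_1\oplus d_3)\oplus\one[I=2](d_2\oplus d_3)\oplus d_3=d_I ,
\]
so $ab=\sgn(Tx\cdot\lambda^I)\sgn(y\cdot\lambda^I)$. Given the triple and $I$, each of $a$ and $b$ is uniform. By Lemma~\ref{lem:main}, the outputs thus have distribution $P_N$. By Lemma~\ref{lem:split}, the whole protocol has output distribution $P$. Hence $N(\theta)\le2$, and Lemma~\ref{lem:one} gives equality.
\end{proof}

\paragraph{The key ideas:} For $c=0$, two independent uniform vectors suffice. For $c>0$ no finite number of independent uniform vectors does. The density $f_x$ can vanish on a set of positive measure around a great circle, and all the vectors may land there. So we make the vectors dependent, a possibility raised in~\cite{RQ} for the communication problem. The triple has to satisfy two competing demands: it must never lie close to a great circle, and it must be random enough to yield every $f_x$ exactly.

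By a continuous form of Hall's theorem, a selection rule exists if and only if, for every set $A$, the probability that all three vectors lie in $A$ is at most the target probability of $A$. For a general dependent triple this is hard to check. We weight triples by their squared determinant. The probability that all three vectors lie in $A$ is then a multiple of the determinant of the second-moment matrix of $A$. This reduces Hall's condition to inequalities between two real moments of $A$. The same weight makes nearly coplanar triples rare, so we can discard them at the cost of a factor $5/4$. The moment inequalities have enough room to absorb this factor.

\subsection*{Organisation of this paper}
Section~\ref{sec:triple} constructs the triple and proves Lemma~\ref{lem:main}. Section~\ref{sec:rest} recalls the proof of Lemma~\ref{lem:split} and proves Lemma~\ref{lem:one}. Section~\ref{sec:bottleneck} explains what limits the range of $c$.

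\section{The distribution $\D$ and the selection rule}\label{sec:triple}

In this section we define one rotation-invariant distribution $\D$ on triples, which does not depend on $c$. We show that every density lying between two explicit bounds can be selected from it. A linear change of variables then puts all the $f_x$ between these bounds. For $A\subseteq S$, we write $A^3$ for $A\times A\times A$. All sets are Borel.

\subsection{The distribution}\label{sec:dist}

For $A\subseteq S$ let $\Sigma_A=\int_A kk^{\mathsf T}\,d\sigma(k)$. Thus $\tr\Sigma_A=\sigma(A)$, and $\Sigma_S$ is one third of the identity matrix. Let $\V$ be the measure on triples $(k^1,k^2,k^3)$ of unit vectors with density
\[
\tfrac92\,\det(k^1,k^2,k^3)^2
\]
with respect to $\sigma\times\sigma\times\sigma$. This is the standard determinantal, or volume sampling, law (see~\cite{HKPV}). Expanding both determinants over permutations and integrating gives
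\begin{equation}\label{eq:three}
\V(A^3)=\tfrac92\cdot 3!\,\det\Sigma_A=27\det\Sigma_A .
\end{equation}
In particular, $\V$ is a probability measure. The average of $\det(k^1,k^2,k^3)^2$ over $k^3$ is $\frac13\bigl(1-(k^1\cdot k^2)^2\bigr)$, so
\begin{equation}\label{eq:two}
\V(A\times A\times S)=\tfrac32\bigl((\tr\Sigma_A)^2-\tr(\Sigma_A^2)\bigr).
\end{equation}

Call a triple \emph{flat} if some unit vector $n$ satisfies $|n\cdot k^i|\le1/5$ for $i=1,2,3$. We define $\D$ to be $\V$ conditioned on the triple not being flat. To bound the cost of this conditioning, we use the spherical Blaschke--Petkantschin formula.

\begin{claim}[Miles~\cite{Miles}]\label{cl:miles}
Take three independent uniform points of $S$, and let $h$ be the distance from the origin to the plane through them. Then $h$ has density $\frac32(1-h^2)$ on $[0,1]$, and it is independent of the angles of the Euclidean triangle formed by the points.
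\end{claim}

\begin{lemma}\label{lem:flat}
Under $\V$, the triple is flat with probability less than $1/5$. Consequently $\D\le\frac54\V$. Under $\D$, the three vectors are exchangeable and each is uniform on $S$.
\end{lemma}

\begin{proof}
The three points lie on a circle of radius $\sqrt{1-h^2}$. Their triangle therefore has area $(1-h^2)\Delta$, where $\Delta$ depends only on its angles, and
\[
|\det(k^1,k^2,k^3)|=2h(1-h^2)\Delta .
\]
By Claim~\ref{cl:miles}, the density of $h$ under $\V$ is proportional to $h^2(1-h^2)^3$. The integral of this function over $[0,1]$ is $16/315$.

Now take a flat triple of linearly independent vectors. The parallelepiped
\[
\{n\in\R^3:\ |n\cdot k^i|\le 1/5\text{ for }i=1,2,3\}
\]
contains a unit vector, so it has a vertex $v$ with $|v|\ge1$. There are signs $\varepsilon_i$ such that $v\cdot\varepsilon_ik^i=1/5$ for all $i$. The plane through the three points $\varepsilon_ik^i$ is then at distance $1/(5|v|)\le1/5$ from the origin.

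The law $\V$ is invariant under sign changes, and opposite sign patterns give the same distance. Take a union bound over four patterns and use $(1-h^2)^3\le1-3h^2+3h^4$:
\[
\V(\text{flat})\le4\cdot\frac{315}{16}\int_0^{1/5}h^2(1-h^2)^3\,dh
\le\frac{315}{4}\Bigl(\frac1{375}-\frac3{15625}+\frac{3}{546875}\Bigr)<0.196 .
\]
The last assertion holds because both $\V$ and flatness are invariant under rotations and under permutations of the triple.
\end{proof}

\subsection{Selecting a vector with a prescribed law}\label{sec:hall}

We use the following case of the theorems of Strassen~\cite{Strassen} and Artstein~\cite{Artstein}.

\begin{claim}\label{cl:hall}
Let $(k^1,k^2,k^3)$ be a random triple of points of $S$, and let $\nu$ be a probability measure on $S$. There is a randomized measurable rule that selects an index $I$, given the triple, so that $k^I$ has law $\nu$, if and only if
\[
\Pr[k^1,k^2,k^3\in A]\le\nu(A)\qquad\text{for every }A\subseteq S .
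\]
\end{claim}

\begin{lemma}\label{lem:hall}
Fix $x\in S$ and write $t=t(k)=|x\cdot k|$. Let $\nu$ be a probability measure on $S$ whose density $g$ satisfies
\begin{equation}\label{eq:sandwich}
\tfrac73\bigl(t-\tfrac16\bigr)_+\ \le\ g\ \le\ \tfrac73\,t .
\end{equation}
Then $\D(A^3)\le\nu(A)$ for every $A\subseteq S$.
\end{lemma}

The proof has three cases, according to how much of the second moment of $A$ is orthogonal to $x$. When this amount is small we use the lower bound on $g$, together with the absence of flat triples. In the middle range we use the upper bound on $g$ over the complement of $A$. When the amount is close to its maximum we cannot afford the factor $5/4$ in the main term. There we use inclusion--exclusion, in which this factor affects only the second-order term.

\begin{proof}
Under $\sigma$, the variable $t$ is uniform on $[0,1]$. Define
\[
p(A)=\int_A t^2\,d\sigma\in[0,\tfrac13],\qquad q(A)=\int_A(1-t^2)\,d\sigma\in[0,\tfrac23].
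\]
In an orthonormal basis that begins with $x$, the first diagonal entry of $\Sigma_A$ is $p(A)$ and the other two sum to $q(A)$. Hadamard's inequality and the inequalities between means give
\begin{equation}\label{eq:moments}
\det\Sigma_A\le\tfrac14\,p(A)q(A)^2,\qquad \tr(\Sigma_A^2)\ge p(A)^2+\tfrac12q(A)^2 .
\end{equation}
Now fix $A$, and abbreviate $p=p(A)$ and $q=q(A)$. By \eqref{eq:three}, \eqref{eq:moments} and Lemma~\ref{lem:flat},
\begin{equation}\label{eq:basic}
\D(A^3)\le\tfrac{135}{16}\,pq^2 .
\end{equation}

\medskip\noindent\textbf{Case 1: $q\le 9/20$.}
Let $Z=\{t\le1/5\}$ and $A_1=A\setminus Z$. Put
\[
p_0=p(Z)=\tfrac1{375},\qquad q_0=q(Z)<\tfrac15,\qquad p_1=p(A_1),\qquad q_1=q(A_1).
\]
On $A_1$ we have $t-\frac16-\frac56t^2=\frac56(t-\frac15)(1-t)\ge0$, so $g\ge\frac{35}{18}t^2$ there. Hence
\[
\nu(A)\ge\tfrac{35}{18}\,p_1\ge\tfrac{135}{16}\cdot0.23\,p_1 ,
\]
and it is enough to bound $\D(A^3)$ by the right-hand side.

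Suppose first that $q_1\le0.23$. Every triple in $Z^3$ is flat. Also, $Z$ is invariant under rotations about $x$, so $\det\Sigma_Z=\frac14p_0q_0^2$ exactly. Therefore
\begin{align*}
\D(A^3)&\le\tfrac54\Bigl(\V\bigl((Z\cup A_1)^3\bigr)-\V(Z^3)\Bigr)\\
&\le\tfrac{135}{16}\bigl((p_0+p_1)(q_0+q_1)^2-p_0q_0^2\bigr)\\
&=\tfrac{135}{16}\bigl(p_1(q_0+q_1)^2+p_0q_1(2q_0+q_1)\bigr).
\end{align*}
Since $1-t^2\le24t^2$ on $A_1$, we have $q_1\le24p_1$. The last bracket is thus at most
\[
\bigl(0.43^2+\tfrac{24}{375}\cdot0.63\bigr)p_1=0.22522\,p_1\le 0.23\,p_1 .
\]

Suppose next that $q_1>0.23$. Then $\sigma(A_1)>0.23$. Since $t$ is uniform and exceeds $0.2$ on $A_1$,
\[
p_1\ge\int_{0.2}^{0.43}t^2\,dt>0.0238>8p_0 .
\]
So $p\le p_0+p_1\le\frac98p_1$, and $pq^2\le\frac98(0.45)^2p_1\le0.23\,p_1$. Now \eqref{eq:basic} gives the required bound.

\medskip\noindent\textbf{Case 2: $9/20<q\le17/30$.}
The inequality $\frac23(t-\frac34)^2\ge0$ can be written as $t\le\frac{25}{24}t^2+\frac38(1-t^2)$. Apply it, with the upper bound on $g$, over the complement of $A$:
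\[
\nu(A)\ge1-\tfrac73\Bigl(\tfrac{25}{24}\bigl(\tfrac13-p\bigr)+\tfrac38\bigl(\tfrac23-q\bigr)\Bigr)
=\tfrac{175}{72}\,p+\tfrac78\,q-\tfrac{85}{216}.
\]
By \eqref{eq:basic}, it suffices to show that
\[
F(p,q)=\tfrac{175}{72}\,p+\tfrac78\,q-\tfrac{85}{216}-\tfrac{135}{16}\,pq^2
\]
is nonnegative on the rectangle $[0,\frac13]\times[\frac9{20},\frac{17}{30}]$. There $F$ is affine in $p$ and concave in $q$, so its minimum is attained at a corner. The corner values are
\[
F\bigl(0,\tfrac9{20}\bigr)=\tfrac1{4320},\qquad
F\bigl(0,\tfrac{17}{30}\bigr)>0.1,\qquad
F\bigl(\tfrac13,\tfrac9{20}\bigr)>0.24,\qquad
F\bigl(\tfrac13,\tfrac{17}{30}\bigr)=\tfrac3{320}.
\]

\medskip\noindent\textbf{Case 3: $q>17/30$.}
Let $B=S\setminus A$, $p'=p(B)\le\frac13$ and $q'=q(B)<\frac1{10}$. Under $\D$ each vector lies in $B$ with probability $\sigma(B)=p'+q'$. By \eqref{eq:two} and \eqref{eq:moments}, two given vectors both lie in $B$ with probability at most $\frac54\cdot\frac32(2p'q'+\frac12q'^2)$. Inclusion--exclusion gives
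\[
1-\D(A^3)\ge3(p'+q')-\tfrac{45}4\,p'q'-\tfrac{45}{16}\,q'^2 .
\]
On the other hand, $t\le t^2+\frac12(1-t^2)$, so $\nu(B)\le\frac73(p'+\frac12q')$. Subtracting, and then using $\frac23p'\ge\frac{20}3p'q'$, we obtain
\begin{align*}
\nu(A)-\D(A^3)&\ge\tfrac23p'+\tfrac{11}6q'-\tfrac{45}4p'q'-\tfrac{45}{16}q'^2\\
&\ge q'\bigl(\tfrac{11}6-\tfrac{55}{12}p'-\tfrac{45}{16}q'\bigr)
\ \ge\ q'\bigl(\tfrac{11}6-\tfrac{55}{36}-\tfrac9{32}\bigr)=\tfrac7{288}\,q'\ \ge\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Let $L=T^{-1}$ and define $\Lambda:S\to S$ by $\Lambda(k)=Lk/|Lk|$. Draw $(k^1,k^2,k^3)$ from $\D$ and set $\lambda^i=\Lambda(k^i)$.

The map $\Lambda$ is a diffeomorphism with Jacobian $|\det L|/|Lk|^3$. We have
\[
\det L=s^{-2},\qquad |Lk|^2=\frac{1-c^2k_3^2}{s^2},\qquad Tx\cdot Lk=x\cdot k,\qquad (Lk)_3=k_3 .
\]
Hence $\Lambda(k)$ has density $f_x$ precisely when $k$ has density
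\[
g_x(k)=f_x(\Lambda(k))\,\frac{\det L}{|Lk|^3}
=\frac{2(1+c)\,\bigl(|x\cdot k|-c|k_3|\bigr)_+}{(1-c^2k_3^2)^2}.
\]
We check that $g_x$ satisfies \eqref{eq:sandwich}. Put $t=|x\cdot k|$ and $z=c|k_3|\in[0,\frac16]$. For $t\le1$ the expression $(1+c)(t-c)$ decreases in $c\ge 0$. This gives the lower bound:
\[
g_x\ge2(1+c)(t-c)_+\ge\tfrac73\bigl(t-\tfrac16\bigr)_+ .
\]
For the upper bound, $(t-z)_+\le t(1-z)$ and $(1-z^2)^2\ge1-2z^2\ge1-z$. So $g_x\le2(1+c)t\le\frac73t$.

By Lemma~\ref{lem:hall} and Claim~\ref{cl:hall}, some rule selects $I$ so that $k^I$ has density $g_x$. Then $\lambda^I$ has density $f_x$.\footnote{The rule can be taken jointly measurable in $x$ and the triple. The rules valid for $x$ form a nonempty subset of the weakly compact unit ball of $L^2(\D;\R^3)$. These sets have a closed graph, because $g_x$ is continuous in $x$, and so they admit a Borel selection.} \qed

\section{The local part and the lower bound}\label{sec:rest}

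\subsection{Proof of Lemma~\ref{lem:split}}

We follow~\cite{RQ}. The starting point is the identity of Kochen and Specker~\cite{KS} (see~\cite[Lemma~1]{RQ}): for $u\in\R^3$, $y\in S$ and $b=\pm1$,
\[
\int_S4\,(u\cdot\lambda)_+\,\one[b\,y\cdot\lambda>0]\,d\sigma(\lambda)=\tfrac12\bigl(|u|+b\,u\cdot y\bigr).
\]
Let $w=Tx$ and $u_a=\frac12(ce_3+aw)$, where $e_3=(0,0,1)$. A direct calculation gives $|u_a|=\frac12(1+acx_3)$. So for $u=u_a$, the right-hand side equals $P(a,b\mid x,y)$.

Split the weight as $4(u_a\cdot\lambda)_+=\ell_a(\lambda)+n_a(\lambda)$, where
\[
n_a(\lambda)=2\bigl(a\,w\cdot\lambda-c|\lambda_3|\bigr)_+=(1-c)\,f_x(\lambda)\,\one[a\,w\cdot\lambda>0].
\]
If $\lambda_3\le0$, then $\ell_a=0$. If $\lambda_3>0$, then $\ell_a\ge0$ and $\ell_{+}+\ell_{-}=4c\lambda_3$, as one sees by treating $|w\cdot\lambda|\le c\lambda_3$ and $|w\cdot\lambda|>c\lambda_3$ separately. Thus $\ell_++\ell_-=4c(\lambda_3)_+$, which does not depend on $x$ and has integral $c$. It follows that $n_++n_-$ has integral $1-c$, that is, $f_x$ is a probability density.

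The terms $\ell_a$ contribute $cP_L$, where $P_L$ is produced as follows. The parties share $\lambda$ with density $4(\lambda_3)_+$. Alice outputs $a$ with probability $\ell_a(\lambda)/(4c\lambda_3)$, and Bob outputs $\sgn(y\cdot\lambda)$.

The terms $n_a$ contribute $1-c$ times the law of $\bigl(\sgn(w\cdot\lambda),\sgn(y\cdot\lambda)\bigr)$ for $\lambda$ of density $f_x$. Since $f_x$ is even, both signs are unbiased, and this law is $P_N$. \qed

\subsection{Proof of Lemma~\ref{lem:one}}

Suppose that one box simulates $\ket{\psi_\theta}$, and let $\rho=\tan\theta\in(0,1)$. We first use chains of outcomes of probability zero, as in Hardy's ladder argument~\cite{BBDH}, to find a deterministic strategy whose outputs are unbiased on a whole grid of settings. We then show that this strategy contradicts the Borsuk--Ulam theorem.

\paragraph{The settings.} Describe a direction $x$ by its stereographic coordinate $X\in\mathbb{C}\cup\{\infty\}$, so that
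\[
x_1+ix_2=\frac{2X}{1+|X|^2},\qquad x_3=\frac{1-|X|^2}{1+|X|^2},
\]
and describe $y$ by $Y$ in the same way. Substituting in \eqref{eq:born} gives
\begin{equation}\label{eq:zeros}
P(+,-\mid X,Y)=\frac{\cos^2\theta\;|Y-\rho X|^2}{(1+|X|^2)(1+|Y|^2)},\qquad
P(-,+\mid X,Y)=\frac{\cos^2\theta\;|X-\rho Y|^2}{(1+|X|^2)(1+|Y|^2)}.
\end{equation}
Let $J$ be a large integer, $M=2J^2$ and $\omega=e^{2\pi i/M}$. For $l\in\mathbb{Z}_M$, define
\[
Y_{j,l}=\rho^{2j}\omega^l\quad(-J\le j\le J),\qquad X_{j,l}=\rho^{2j+1}\omega^l\quad(-J\le j<J).
\]
We restrict Bob to the settings $Y_{j,l}$, and Alice to the settings $X_{j,l}$ and $X=0$.

The antipode of $Y_{j,l}$ is $Y_{-j,\,l+M/2}$. Since $P(a,b\mid x,-y)=P(a,-b\mid x,y)$, we may assume that Bob treats antipodal settings identically, except that he negates his output.

Fixing all shared and private randomness turns the protocol into a random \emph{deterministic strategy}. For each setting, such a strategy specifies an input to the box and an output. The output is either a constant or a fixed sign times $(-1)^{\text{received bit}}$. Under a deterministic strategy every event has probability $0$, $\frac12$ or $1$. The means $u(X)$ and $v(Y)$ of the two outputs lie in $\{-1,0,1\}$.

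\paragraph{A strategy with unbiased outputs.} Call a deterministic strategy \emph{good} if the following hold for all $-J\le j<J$, all $l$, and all $l'\in\{l,l+1\}$:
\begin{enumerate}[label=(\roman*)]
\item the outcome $(+,-)$ never occurs on $(X_{j,l},Y_{j+1,l'})$, and the outcome $(-,+)$ never occurs on $(X_{j,l},Y_{j,l'})$;
\item the two outputs always agree on $(0,Y_{J,l})$.
\end{enumerate}
By \eqref{eq:zeros}, each outcome in (i) has quantum probability $0$ if $l'=l$, and at most $|\omega-1|^2\le(2\pi/M)^2$ if $l'=l+1$. Each of the $2M$ outcomes excluded by (ii) has quantum probability at most $\rho^{4J}$. A deterministic strategy that allows an outcome gives it probability at least $\frac12$. So the strategy fails to be good with probability at most
\[
2\bigl(4JM(2\pi/M)^2+2M\rho^{4J}\bigr)=16\pi^2/J+8J^2\rho^{4J},
\]
which tends to $0$ as $J$ grows. The average of $u(0)$ is $c$, so $u(0)\ne1$ with probability at least $(1-c)/2$. For large $J$ we can therefore fix a good strategy with $u(0)\le0$.

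By (i), $v(Y_{j,l})\le u(X_{j,l})\le v(Y_{j+1,l})$. By (ii) and antipodal symmetry, for each $l$ this chain of inequalities starts at $v(Y_{-J,l})=-u(0)\ge0$ and ends at $v(Y_{J,l})=u(0)\le0$. Hence all the means are zero.

\paragraph{The contradiction.} Every output is now a fixed sign times $(-1)^{\text{received bit}}$. Let $\xi(X)$ and $\eta(Y)$ be these signs, and let $\alpha(X)$ and $\beta(Y)$ be the inputs to the box. Then
\[
ab=\xi(X)\,\phi_{\alpha(X)}(Y),\qquad\text{where }\phi_\alpha(Y)=\eta(Y)(-1)^{\alpha\beta(Y)} .
\]
Both $\phi_0$ and $\phi_1$ change sign under the antipodal map. If $ab=-1$ on a pair of settings, then $(+,-)$ and $(-,+)$ both occur. So $ab=1$ on every pair listed in (i) and (ii).

Bob's settings are the vertices of an antipodally symmetric subdivision of $S$. Its cells are two polar caps and the quadrilaterals with corners $Y_{j,l},Y_{j,l+1},Y_{j+1,l+1},Y_{j+1,l}$. On the corners of such a quadrilateral, $\phi_{\alpha(X_{j,l})}$ is constant. On the vertices of the cap containing $Y=0$, the function $\phi_{\alpha(0)}$ is constant, and by antipodal symmetry the same holds for the other cap.

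Extend $(\phi_0,\phi_1)$ linearly along the edges. Give the centre of each cell the average of the values at its vertices, and interpolate linearly from the centre to the boundary, treating antipodal cells symmetrically. This yields a continuous odd map $S\to\R^2$. On every cell one of its two coordinates is identically $1$ or identically $-1$, so the map has no zero. This contradicts the Borsuk--Ulam theorem. \qed

\section{Bottleneck for weakly entangled states}\label{sec:bottleneck}

We have not shown that two boxes suffice for every $\theta$. There are two obstacles to extending the protocol.

The first is quantitative. As $c$ grows, the set on which $f_x$ vanishes becomes wider, and more triples must be discarded. Our estimates ignore the fact that the width of this set depends on $|k_3|$, and we have no reason to think that $1/6$ is the limit of the method.

The second obstacle applies to every choice of list. If all the $f_x$ can be selected from a list of $m$ vectors, then the sum of the $m$ marginal laws dominates each measure $f_x\sigma$. Since $\sup_x|Tx\cdot\lambda|=\sqrt{s^2+c^2\lambda_3^2}$, this gives
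\[
m\ \ge\ \int_S\sup_xf_x\,d\sigma
=\frac{2}{1-c}\int_0^1\Bigl(\sqrt{s^2+c^2z^2}-cz\Bigr)dz
=1+\frac{1+c}{c}\,\artanh c .
\]
(The same integral appears in~\cite{RQ}.) The right-hand side exceeds $3$ for $c\ge2/3$, so Lemma~\ref{lem:main} is false there. A two-box simulation of these states, if one exists, cannot be obtained by selecting $f_x$ from three shared vectors.

\end{document}
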